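# Liftings from one comodule splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arce and Vay proved that every lifting of a Nichols algebra $\mathfrak B(V)$ over a cosemisimple Hopf algebra $H$ is a quotient of a generalized bosonization $T(V)\#_MH$. We give a half-page proof that splits one surjection of $H$-comodules. Their theorem also asserts a converse. We show that this is false as printed and prove the correct form. We then give short, computer-free proofs of their two theorems on cocycle deformations.

## 1. Introduction

### Definitions

Let $\Bbbk$ be a field, $H$ a Hopf algebra with bijective antipode, and $V$ a Yetter–Drinfeld module over $H$. We write $\Delta h=h_1\otimes h_2$ and $\delta v=v_{-1}\otimes v_0$. The free product $P=T(V)*H$ is a graded Hopf algebra, with $H$ in degree $0$, $V$ in degree $1$, and
$$\Delta v=v\otimes 1+v_{-1}\otimes v_0,\qquad \varepsilon(v)=0,\qquad Sv=-S(v_{-1})v_0. \tag{1}$$
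For a quotient algebra $C$ of $P$, let $F_nC$ be the image of the elements of degree at most $n$. Put $U=H\oplus VH\subseteq P$.

An *extension* is an exact sequence of $H$-modules $0\to H\to M\to V\to0$ with a chosen linear splitting, where $H$ has the adjoint action. Thus $h$ sends $v\in V\subseteq M$ to $h\cdot v+b(h,v)$, with $b(h,v)\in H$. The *fulcrum* of [AV] is $T_M=T(V)\#_MH=P/J_M$, where $J_M$ is generated by the elements
$$hv-(h_1\cdot v)h_2-b(h_1,v)h_2. \tag{2}$$

Let $L$ be a Hopf algebra with coradical filtration $(L_n)$. It is a *lifting* of $\mathfrak B(V)$ over $H$ if $L_0\cong H$ is a Hopf subalgebra and $\operatorname{gr}L\cong\mathfrak B(V)\#H$. A *lifting map* is a surjective Hopf algebra map $T_M\to L$, with $J_M$ a Hopf ideal, that carries $U$ bijectively onto $L_1$.

### Previous results

The main theorem of Arce and Vay [AV, Theorem 3.1] states that, for cosemisimple $H$, a Hopf algebra is a lifting if and only if it admits a lifting map. It extends the semisimple case, due to Andruskiewitsch and Vay [AnV, Proposition 2.4].

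These are the only proofs I know. Both start from the theorem of Ardizzoni, Menini and Ştefan [AMS] that there is an $H$-linear coalgebra projection $L\to H$. The proof in [AV] also uses the resulting smash coproduct decomposition of $L$ and a structure lemma for $L_1$.

### What is new

**Theorem A.** *Let $H$ be cosemisimple.*

1. *Every lifting of $\mathfrak B(V)$ over $H$ admits a lifting map. More generally, so does every Hopf algebra $L$ that has the Hopf subalgebra $H$ as coradical, has infinitesimal braiding $V$, and is generated by $L_1$.*
2. *A Hopf algebra $L$ with a lifting map is a lifting if and only if $L_n=(L_1)^n$ for all $n\ge1$. This holds automatically if $\mathfrak B(V)$ is quadratic.*
3. *If $\operatorname{char}\Bbbk\ne2$, then for suitable $H$ and $V$ there is a Hopf algebra that has a lifting map but is not a lifting. In odd characteristic it can be taken finite-dimensional.*

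Part 1 contains the direct implication of [AV, Theorem 3.1] in full generality. Its proof (§2) uses no projection $L\to H$ and no basis of the fulcrum.

Part 3 shows that the printed converse cannot be proved, and part 2 replaces it. The gap is in the argument cited from [AnV], which infers that $\operatorname{gr}L$ is generated in degrees $\le1$ from the fact that $L_1$ generates $L$. Both examples in [AV] are quadratic, so this gap does not affect them.

Sections 4 and 5 are not needed for Theorem A. They reprove the bi-Galois theorem of [AV] under fewer hypotheses, and the classification of Fomin–Kirillov liftings without the Diamond Lemma or a computer.

### Standard facts used

**Fact 1** [AS1, AS2]. If $L_0=H$ is a Hopf subalgebra, then $\operatorname{gr}L=R\#H$ for a graded braided Hopf algebra $R$. The *infinitesimal braiding* $R(1)$ is the space of right coinvariants of $L_1/H$, with the adjoint action and the left coaction induced by $\Delta$. Multiplication gives $R(1)\otimes H\cong L_1/H$. Each Yetter–Drinfeld submodule of $R(1)$ generates its Nichols algebra in $R$.

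**Fact 2** [Sw, Proposition 11.1.1]. The zeroth term of a coalgebra filtration contains the coradical.

**Fact 3** ([DT]; [Sc, Theorems 3.5 and 3.9]). If $A$ is an $(L,B)$-bi-Galois object and $A\cong B$ as right $B$-comodules, then $L$ is a cocycle deformation of $B$.

For a lifting, we may take the isomorphism $\operatorname{gr}L\cong\mathfrak B(V)\#H$ to be graded, since both sides are coradically graded. Then $R(1)=V$ and $L_n=(L_1)^n+L_{n-1}$. By induction $L_n=(L_1)^n$, so $L_1$ generates $L$.

## 2. Proof of Theorem A(1)

Let $\pi:L\to L/H$ be the quotient map, and put $M=\pi^{-1}(V)$. This space is stable under the adjoint action of $H$, so $0\to H\to M\to V\to 0$ is an exact sequence of $H$-modules. Since $V$ consists of the right coinvariants of $L_1/H$,
$$M=\{x\in L:\ d(x)\in H\otimes L\},\qquad\text{where } d(x)=\Delta x-x\otimes1.$$
(The condition on $d(x)$ already forces $x\in L_1$.)

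**Step 1: lift $V$.** The map $d$ makes $\ker\varepsilon$ a left $L$-comodule, namely the quotient $L/\Bbbk1$ of the regular comodule. For $x\in M^+=M\cap\ker\varepsilon$ we have
$$(\mathrm{id}\otimes d)d(x)=(\Delta\otimes\mathrm{id})d(x)\in H\otimes H\otimes L,$$
so $d(x)\in H\otimes M^+$. Also $(\mathrm{id}\otimes\pi)d(x)=\delta(\pi x)$. Hence $\pi:M^+\to V$ is a surjection of left $H$-comodules.

This surjection splits because $H$ is cosemisimple. Use a splitting to regard $V$ as a subcomodule of $M^+$. Then (1) holds in $L$, so the inclusions of $V$ and $H$ define a Hopf algebra map $\Phi:P\to L$.

**Step 2: pass to the fulcrum.** The map $\Phi$ kills the elements (2), because $hv=(h_1vS(h_2))h_3$ in $L$. It carries $U$ bijectively onto $L_1$, because $L_1/H\cong V\otimes H$. Since $L_1$ generates $L$, it is surjective.

**Step 3: $J_M$ is a Hopf ideal.** Let $K$ be the right $H$-span of the elements (2). Then
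$$F_1P=H\oplus HVH=U+K.$$
As $\Phi$ kills $K$ and is injective on $U$, the kernel of $\Phi$ on $F_1P$ is exactly $K$. Now $F_1P$ is an $S$-stable subcoalgebra, so $K$ is an $S$-stable coideal. It generates $J_M$, which is therefore a Hopf ideal. Thus $\Phi$ induces a lifting map. ∎

For a group algebra $H$, Step 1 is the familiar choice of skew-primitive representatives in the Taft–Wilson theorem.

## 3. The converse

Write $\mathfrak B(V)=T(V)/I$. We compare the two filtrations of $L$, as Ardizzoni does for connected braided bialgebras [Ar, §3].

**Lemma 1.** *Let $H$ be cosemisimple, and let $L$ be a Hopf quotient of $P$ in which $J_M$ vanishes and into which $U$ injects. Then $L_0=H$, and there are graded Hopf algebra maps*
$$T(V)\#H\xrightarrow{\ \omega\ }\operatorname{gr}_FL\xrightarrow{\ \iota\ }\operatorname{gr}L$$
*with $\omega$ surjective and $\ker(\iota\omega)=I\#H$. If $\omega(I)=0$, then $L$ is a lifting.*

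*Proof.* Fact 2 and cosemisimplicity give $L_0=H$. By (1), $F_1L\subseteq L_1$, so $F_nL\subseteq L_n$. This defines $\iota$. The top-degree parts of (2) are the relations of $T(V)\#H$, which defines $\omega$. By (1), (2) and injectivity on $U$, the space $V$ is a Yetter–Drinfeld submodule of the infinitesimal braiding. Fact 1 therefore gives $\ker(\iota\omega)=I\#H$.

If $\omega(I)=0$, then $\iota$ is injective, that is, $F_mL\cap L_{m-1}=F_{m-1}L$ for all $m$. An element of $L_n$ therefore cannot have $F$-degree $m>n$. So the filtrations agree and $\operatorname{gr}L\cong\mathfrak B(V)\#H$. ∎

**Proof of Theorem A(2).** Necessity was shown in §1. Given a lifting map, we have $F_nL=(L_1)^n$ for $n\ge 1$. If this equals $L_n$ for all $n$, then $\iota$ is the identity, so $\omega(I)=0$ and Lemma 1 applies.

In any case $\iota$ is injective in degree $2$, since $F_1L=L_1$. So $\omega(I)=0$ also holds whenever $I$ is generated in degree $2$. ∎

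**Proof of Theorem A(3).** The underlying phenomenon is known for connected braided bialgebras: see [Ar, Example 5.6], which builds on an example of Kharchenko. We give an explicit instance and verify it directly.

Let $G=\langle g,h\rangle\cong(\mathbb Z/2)^2$. Let $W$ be the Yetter–Drinfeld module with basis $x,y$, of degrees $g,h$ respectively, and with action
$$g\cdot x=-x,\qquad g\cdot y=-y,\qquad h\cdot x=x,\qquad h\cdot y=-y.$$
In $T(W)\#\Bbbk G$, the elements $x^2$ and $y^2$ are primitive and commute with $G$. Hence $[x^2,y]$ and $[y^2,x]$ are skew-primitive, and
$$L=(T(W)\#\Bbbk G)\big/\big([x^2,y],\,[y^2,x]\big)$$
is a graded Hopf algebra. Its coradical is $\Bbbk G$, and it is generated by $L_1$. Let $V$ be its infinitesimal braiding. By part 1, $L$ admits a lifting map $T(V)\#_M\Bbbk G\to L$.

The element $z=xy+yx$ commutes with $x$, $y$ and $g$, and anticommutes with $h$. Its coproduct is
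$$\Delta z=z\otimes1+gh\otimes z+2xh\otimes y.$$
These three summands anticommute pairwise, so
$$\Delta(z^2)=z^2\otimes1+1\otimes z^2+4\,x^2\otimes y^2. \tag{3}$$
In particular $z^2\in L_2$, and its class lies in $R(2)$.

Suppose $L$ were a lifting. Then $R(2)=V^2$. For $v,v'\in V$, the component of $\Delta_R(vv')$ in $V\otimes V$ is $(1+c)(v\otimes v')$, where $c$ is the braiding. So (3) gives
$$x^2\otimes y^2\in(1+c)(V\otimes V).$$
The classes of $x^2$ and $y^2$ in $V$ are linearly independent, because the relations of $L$ have degree greater than $2$. They span a trivial Yetter–Drinfeld submodule $Z$, on which $c$ is the flip. Yetter–Drinfeld modules over $G$ are semisimple, so there is a Yetter–Drinfeld projection $V\to Z$. Applying it to both factors shows that $x^2\otimes y^2$ is a symmetric tensor. This is a contradiction.

Now let $\operatorname{char}\Bbbk=p>2$. Since $x^2,y^2,z^2$ are central, (3) shows that $x^{2p},y^{2p},z^{2p}$ generate a Hopf ideal. The quotient is finite-dimensional, because $\{1,x,y,xy\}G$ spans $L$ over $\Bbbk[x^2,y^2,z]$. The same argument applies to this quotient. ∎

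Tensoring with $\Bbbk[\mathbb Z]$, or with $\Bbbk[\mathbb Z/p]$ in characteristic $p$, gives counterexamples with non-semisimple coradical.

## 4. The fulcrum as a cocycle deformation

In this section $H$ need not be cosemisimple.

**Theorem B.** *Let $M$ and $M'$ be extensions whose maps $b$ and $b'$ satisfy*
$$\Delta\big(b'(h_1,v)h_2\big)=b'(h_1,v)h_2\otimes h_3=b(h_1,v)h_2\otimes h_3+h_1v_{-1}\otimes b'(h_2,v_0)h_3. \tag{4}$$
*Then $T_M$ is a Hopf algebra, $T_{M'}$ is a $(T_M,\,T(V)\#H)$-bi-Galois object, and $T_M$ is a cocycle deformation of $T(V)\#H$.*

In [AV, Theorems 2.6 and 2.8] this is proved assuming, in addition, either two further identities or $\dim H<\infty$. We use the idea of a Hopf–Galois system, or cogroupoid [Bi].

**Lemma 2.** *Let $J_{st}$, for $s,t\in\{0,1\}$, be ideals of $P$ such that, for all $s,t,u$,*
$$\Delta J_{st}\subseteq J_{su}\otimes P+P\otimes J_{ut},\qquad \varepsilon(J_{ss})=0,\qquad SJ_{st}\subseteq J_{ts}. \tag{5}$$
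*Put $B=P/J_{00}$, $A=P/J_{10}$ and $L=P/J_{11}$. Suppose that $B$ is $T(V)\#H$ or $\mathfrak B(V)\#H$, that its relations hold in $\operatorname{gr}_FA$ and $\operatorname{gr}_FL$, and that $A\neq0$. Then $A$ is an $(L,B)$-bi-Galois object, $L$ is a cocycle deformation of $B$, and $B\to\operatorname{gr}_FL$ is an isomorphism.*

*Proof.* By (5), $L$ is a Hopf algebra and $A$ is an $(L,B)$-bicomodule algebra. The Galois maps $A\otimes A\to A\otimes B$ and $A\otimes A\to L\otimes A$ are induced by the bijections
$$x\otimes y\mapsto xy_1\otimes y_2,\qquad x\otimes y\mapsto x_1\otimes x_2y$$
of $P\otimes P$. Their inverses are $x\otimes y\mapsto xS(y_1)\otimes y_2$ and $x\otimes y\mapsto x_1\otimes S(x_2)y$, and these also descend by (5). So $A$ is bi-Galois.

Suppose $h\in H$ vanishes in $A$. Then $h_1\otimes h_2=0$ in $A\otimes H\subseteq A\otimes B$. Applying $x\otimes y\mapsto xS(y_1)\otimes y_2$ on $A\otimes H$ gives $1\otimes h=0$, so $h=0$. Hence there is a linear form $f$ on $A$ extending $\varepsilon_H$.

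By (5), the following maps are well defined:
$$\theta:A\to B,\quad x\mapsto f(x_1)x_2,\qquad\qquad \theta':L\to B,\quad x\mapsto f(x_1)\,x_2\,f(Sx_3).$$
Each sends the class of a homogeneous $x\in P$ to the class of $x$ plus terms of lower degree. Thus $\operatorname{gr}\theta$ and $\operatorname{gr}\theta'$ are left inverses of the surjections $B\to\operatorname{gr}_FA$ and $B\to\operatorname{gr}_FL$. All these maps are therefore bijective. In particular $\theta$ is an isomorphism of right $B$-comodules, and Fact 3 applies. ∎

**Proof of Theorem B.** Put $\lambda=\varepsilon b'$. Apply $\varepsilon\otimes\mathrm{id}$ to the first equality of (4), and $\mathrm{id}\otimes\varepsilon$ to the second. This gives $b'(h,v)=\lambda(h,v)1$ and
$$b(h_1,v)h_2=\lambda(h_1,v)h_2-h_1v_{-1}\lambda(h_2,v_0).$$
Set $\lambda^0=0$ and $\lambda^1=\lambda$, and let $J_{st}$ be generated by
$$r_{st}(h,v)=hv-(h_1\cdot v)h_2-\lambda^s(h_1,v)h_2+h_1v_{-1}\lambda^t(h_2,v_0). \tag{6}$$
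Then $B=T(V)\#H$, $A=T_{M'}$ and $L=T_M$. Each $r_{st}$ has top-degree part $r_{00}$.

The Yetter–Drinfeld identity $(h_1\cdot v)_{-1}h_2\otimes(h_1\cdot v)_0=h_1v_{-1}\otimes h_2\cdot v_0$ gives
$$\Delta r_{st}(h,v)=r_{su}(h_1,v)\otimes h_2+h_1v_{-1}\otimes r_{ut}(h_2,v_0),$$
the two terms containing $\lambda^u$ cancelling. Also $\varepsilon(r_{ss})=0$. Taking $t=s$ and applying the antipode axiom yields
$$S\,r_{su}(h,v)=-S(h_1v_{-1})\,r_{us}(h_2,v_0)\,S(h_3).$$
This proves (5).

Finally, $\Bbbk1\oplus V$ is a submodule of $M'$. Its action extends to make the free algebra $E=T(V)$ an $H$-module algebra, and $A=E\#H\ne0$. Lemma 2 applies. ∎

## 5. The Fomin–Kirillov algebra in characteristic 2

Let $\operatorname{char}\Bbbk=2$. Indices lie in $\mathbb Z/3$. Given $i,j$, put $l=-i-j$, and let $\sum_\circ$ denote the sum of the three terms obtained by rotating $(i,j,l)$.

Let $G$ be a non-abelian group generated by $g_0,g_1,g_2$, with $g_ig_j=g_lg_i$. Conjugation permutes the $g_i$ through a surjection $G\to\mathbb S_3$, written $i\mapsto gi$. The squares $g_i^2$ are central and equal. It follows that $n=g_0g_1^{-1}=g_1g_2^{-1}=g_2g_0^{-1}$ satisfies
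$$n^3=1,\qquad ni=i+1,\qquad g_in^j=n^lg_0. \tag{7}$$
Let $V$ have basis $x_i$, with $g\cdot x_i=x_{gi}$ and $\delta x_i=g_i\otimes x_i$. As in [AV], we use the known presentation of $\mathfrak B(V)$ by the relations $\sum_\circ x_ix_j=0$ (see [GHV]).

Let $\lambda$ be such that $g\cdot y_i=y_{gi}+\lambda(g,x_i)$ defines an action of $G$ on $E=\Bbbk\langle y_0,y_1,y_2\rangle$. Put
$$\lambda_{ij}=\lambda(g_i,x_j),\qquad Q_{ij}(y)=\sum\nolimits_\circ(y_iy_j+\lambda_{ij}y_i).$$
Writing $i'=g_mi$, the relation $g_mg_i=g_{i'}g_m$ gives $\lambda_{i'j'}=\lambda_{ij}+\lambda_{mj}+\lambda_{ml}$. Hence
$$g_m\cdot Q_{ij}=Q_{i'j'}+\sum\nolimits_\circ\lambda_{mi}(\lambda_{mj}+\lambda_{ij}). \tag{8}$$
Call a matrix $\mu$ *admissible* if $\mu_{ij}=\mu_{jl}$ and $g\cdot(Q_{ij}+\mu_{ij})=Q_{gi,gj}+\mu_{gi,gj}$ for all $g,i,j$. By (8), these are exactly the conditions imposed in [AV].

For such $\mu$, put $A_{\lambda\mu}=\big(E/(Q_{ij}+\mu_{ij})\big)\#\Bbbk G$. Let $L_{\lambda\mu}$ be the quotient of $P$ by the relations
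$$gx_ig^{-1}=x_{gi}+\lambda(g,x_i)(1+g_{gi}),\qquad Q_{ij}(x)=\mu_{ij}(1+g_ig_j).$$
For any $\kappa,\alpha,\beta\in\Bbbk$, the choice $\lambda_{ij}=\kappa$, $\mu_{ii}=\alpha$, and $\mu_{ij}=\beta$ for $i\neq j$ is admissible by (8). Denote the resulting algebra by $L(\kappa,\alpha,\beta)$.

**Theorem C.**

1. *Each $L_{\lambda\mu}$ is a lifting and a cocycle deformation of $\mathfrak B(V)\#\Bbbk G$, with bi-Galois object $A_{\lambda\mu}$.*
2. *Every lifting is isomorphic to some $L(\kappa,\alpha,\beta)$.*
3. *$L(\kappa',\alpha',\beta')\cong L(\kappa,\alpha,\beta)$ if and only if there are $c\in\Bbbk^\times$ and $e\in\Bbbk$ such that*
$$\kappa'=c\kappa,\qquad \beta'=c^2\beta+e^2+\kappa'e,\qquad \alpha'=c^2\alpha+e^2+\kappa'e,$$
*the last condition being omitted when $g_0^2=1$.*

Parts 1 and 2 give [AV, Theorem 4.4(a)–(c)], and part 3 corrects their part (d). Over $\mathbb F_2$ there are six isomorphism classes if $g_0^2\ne1$ and three if $G=\mathbb S_3$, rather than the ten listed there.

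*Proof of 1.* Take the ideals $J_{st}$ defined by (6). Let $Q^s$ be $Q_{ij}(x)$ formed with $\lambda^s$, and put $\gamma=g_ig_j$, $\mu^0=0$ and $\mu^1=\mu_{ij}$. In $P\otimes P$,
$$\Delta Q^s=Q^s\otimes1+\gamma\otimes\sum\nolimits_\circ x_ix_j+\sum\nolimits_\circ(g_ix_j+x_lg_i+\lambda^s_{ij}g_i)\otimes x_i.$$
The last parenthesis is congruent to $\lambda_{ij}^u\gamma$ modulo $J_{su}$. So
$$\Delta Q^s\equiv Q^s\otimes1+\gamma\otimes Q^u \pmod{J_{su}\otimes P}. \tag{9}$$
The elements $q_{st}=Q^s+\mu^s+\mu^t\gamma$ therefore satisfy $\Delta q_{st}\equiv q_{su}\otimes1+\gamma\otimes q_{ut}$ and $\varepsilon(q_{ss})=0$. The antipode axiom then gives $Sq_{su}\equiv\gamma^{-1}q_{us}$ modulo $J_{us}$.

Thus adjoining all the $q_{st}$ to $J_{st}$ preserves (5). The three quotients in Lemma 2 become $\mathfrak B(V)\#\Bbbk G$, $A_{\lambda\mu}$ and $L_{\lambda\mu}$. By Lemmas 2 and 1, it remains to show that $A_{\lambda\mu}\ne0$.

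Put $\kappa=\lambda_{00}$ and $z_j=n^j\cdot y_0=y_j+e_j$, where $e_j\in\Bbbk$. By (7), $g_i\cdot z_j=z_l+\kappa$. So $\lambda_{ij}=\kappa+e_j+e_l$, and
$$Q_{ij}+\mu_{ij}=\sum\nolimits_\circ(z_iz_j+\kappa z_i)+\mu'_{ij}$$
for some scalars $\mu'_{ij}$. The sums on the right are permuted by $G$, by (8) with constant $\lambda$. Admissibility therefore gives $\mu'_{ii}=\alpha$ and $\mu'_{ij}=\beta$ for $i\ne j$, with $\alpha,\beta$ independent of the indices.

Choose $r\in\overline\Bbbk$ with $r^2+\kappa r=\alpha$, and send
$$z_0,z_1\mapsto X=\begin{pmatrix}r&1\\0&r+\kappa\end{pmatrix},\qquad z_2\mapsto Y=\begin{pmatrix}r&0\\ \alpha+\beta&r+\kappa\end{pmatrix}.$$
Both matrices have trace $\kappa$ and determinant $\alpha$, so the relations with $i=j$ hold by Cayley–Hamilton. For $i\ne j$, the sum becomes
$$X^2+XY+YX+\kappa Y=(X+Y)^2+\alpha=\beta.$$
So all the relations hold, and $A_{\lambda\mu}\neq0$.

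*Proof of 2.* Let $L$ be a lifting, with generators $x_i$ from Theorem A(1). If $\Delta w=w\otimes1+g\otimes w$, then the class of $w$ lies in the degree $g$ part of $V$. Consequently
$$w\in\Bbbk x_i+\Bbbk(1+g_i)\ \text{ if } g=g_i,\qquad w\in\Bbbk(1+g)\ \text{ if } g\notin\{g_0,g_1,g_2\}. \tag{10}$$
In particular $g_0x_0g_0^{-1}=x_0+\kappa(1+g_0)$ for some $\kappa$. Replace $x_j$ by $n^jx_0n^{-j}$. Then (7) gives $g_ix_jg_i^{-1}=x_l+\kappa(1+g_l)$.

Write $Q^{(\kappa)}_{ij}$ for $Q_{ij}$ with constant $\lambda=\kappa$. The product $g_ig_j$ is even in $\mathbb S_3$, so it is not one of the $g_m$. Hence (9) and (10) give $Q^{(\kappa)}_{ij}(x)\in\Bbbk(1+g_ig_j)$.

Put $x'_i=cx_i+e(1+g_i)$. Expanding, and using $\sum_\circ(x_ig_j+g_ix_j)=\kappa(g_ig_j+\sum_\circ g_i)$, we get
$$Q^{(c\kappa)}_{ij}(x')=c^2Q^{(\kappa)}_{ij}(x)+(e^2+c\kappa e)(1+g_ig_j). \tag{11}$$
The case $c=1$, $e=\kappa$ shows that conjugation by $G$ permutes the $Q^{(\kappa)}_{ij}(x)$. So the relations of some $L(\kappa,\alpha,\beta)$ hold in $L$. The resulting map $L(\kappa,\alpha,\beta)\to L$ induces the identity of $\mathfrak B(V)\#\Bbbk G$ on associated graded algebras, so it is bijective.

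*Proof of 3.* By (10), an isomorphism $L(\kappa',\alpha',\beta')\to L(\kappa,\alpha,\beta)$ permutes the $g_i$. After composing with conjugation by an element of $G$, we may assume that it fixes them. By (10) and conjugation by $n$, it sends each $x_i$ to $cx_i+e(1+g_i)$, with $c\ne0$ and $e$ independent of $i$.

Such an assignment respects the commutation relations exactly when $\kappa'=c\kappa$. By (11), it respects the remaining relations exactly under the other stated conditions. It is then a Hopf algebra map that is bijective on associated graded algebras, hence an isomorphism. ∎
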